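\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
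\DeclareMathOperator{\Ad}{Ad}

\title{\bfseries Fluctuations of ideal Poisson--Voronoi tessellations\\ in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The ideal Poisson--Voronoi tessellation is considered in an arbitrary Riemannian symmetric space of non-compact type. For each of its skeletons, the volume inside a ball of radius $R$ is shown to have variance asymptotic to an explicit multiple of $R^{2n+r-2}e^{hR}$. Here $r$ is the rank, $n$ the number of indivisible positive roots and $h$ the volume entropy of the space. The standardized skeleton volumes converge, with an error of order at most $R^{-1/2}$, to a Gaussian law whose variance is $1/2$ in every space. In particular, the usual central limit theorem fails. The joint limit for different skeletons and radii is also identified. For ordinary Poisson--Voronoi tessellations of real hyperbolic space with intensity tending to zero, the complete transition from limiting variance $1$ to limiting variance $1/2$ is determined.

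\smallskip\noindent
\textbf{Keywords.} Central limit theorem, horoballs, hyperbolic stochastic geometry, ideal Poisson--Voronoi tessellation, spherical functions, symmetric spaces, Wiener--It\^o chaos.

\smallskip\noindent
\textbf{MSC 2020.} Primary 60D05, 60F05; Secondary 43A90, 53C35, 60G55.
\end{abstract}

\section{Introduction and motivation}

When the intensity of a Poisson--Voronoi tessellation of hyperbolic space $\HH^d$ tends to zero, the nuclei escape to infinity but the cells survive. The limit is the \emph{ideal Poisson--Voronoi tessellation}. It appeared in \cite{Bhu,BCP} and was constructed by D'Achille, Curien, Enriquez, Lyons and \"Unel \cite{DCELU}. Budzinski, Curien and Petri \cite{BCP} used its mean edge length to bound the Cheeger constants of hyperbolic surfaces of large genus. Fr\k{a}czyk, Mellick and Wilkens \cite{FMW} introduced the model in symmetric spaces of higher rank and used it to prove fixed price one for higher rank lattices. Finsler variants are studied in \cite{DRW}.

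What is known about the size of the skeletons concerns mean values. For $\HH^d$, the face-counting densities were found in \cite{DCELU}, building on \cite{GKT}, and the densities of all face volumes were found by D'Achille and Th\"ale \cite{DT}. In Euclidean space much more is available: skeleton volumes of Poisson--Voronoi tessellations have variances of volume order and satisfy the central limit theorem \cite{AB,LPS}. In hyperbolic space there are limit theorems for Poisson hyperplanes \cite{HHT}, Poisson horospheres \cite{KRT,KRT2}, Boolean models \cite{HLS} and sums of localizing scores \cite{TY}, and there is a general theory of number variances \cite{BB}. None of these results gives the fluctuations of the ideal tessellation. It is not a superposition of independent pieces, its nuclei do not lie in the space, and each nucleus influences a region of infinite volume. To the best of our knowledge, both the order of the variance and the existence of a limit law have been open, even in the hyperbolic plane.

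Our first aim is to answer these questions in all symmetric spaces of non-compact type and for skeletons of all dimensions. The variance exceeds the volume of the ball by a power of the radius, and this power depends on the root system. The limit law is the same in all cases: it is Gaussian with variance $1/2$, although the random variables are normalized to have variance $1$. Our second aim is to describe how this behaviour emerges from ordinary Poisson--Voronoi tessellations of $\HH^d$ of low intensity. The standard central limit theorem persists as long as the expected number of nuclei in the ball is at least about the square root of its volume. Below that threshold the limiting variance decreases continuously to $1/2$.

The proofs have three ingredients. First, we show that the skeleton volume is dominated by its first Wiener--It\^o chaos. The higher chaoses are controlled by Harish-Chandra's $\Xi$-function and an argument of Herz \cite{Herz}. Second, we compute the Mellin transform of the first-order kernel. It is an explicit Gamma factor times the integral of a spherical function over the ball. Third, we split the first chaos into a frequent part and a rare part. This last step is the argument of Kabluchko, Rosen and Th\"ale \cite{KRT,KRT2}, who obtained the limiting variance $1/2$ for the total area of Poisson horospheres in $\HH^d$. An earlier instance of this variance is the Random Energy Model \cite{BKL}.

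Section \ref{sec:results} contains the definitions and the results. Section \ref{sec:background} provides the harmonic analysis, and the theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:comparison} is an informal comparison with Poisson horospheres.

\paragraph{Notation and terminology.} We write $B(x,R)$ for closed balls, $\cH^k$ for the $k$-dimensional Hausdorff measure, and $\dd x$ or $\vol$ for the Riemannian volume. The Euclidean unit ball of dimension $k$ has volume $\kappa_k$ and surface area $\omega_k$. By $N_v$ we denote a centred Gaussian variable of variance $v$, by $d_{\rm W}$ the Wasserstein distance (defined through $1$-Lipschitz test functions), and by $\widetilde F=(F-\EE F)/\sqrt{\Var F}$ the standardization of $F$. The relation $\sim$ means that the ratio tends to $1$. Constants $c,C\in(0,\infty)$ depend only on the space and may change from line to line.

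\section{Models and results}\label{sec:results}

\subsection{The ideal tessellation of a symmetric space}\label{subsec:ideal}

Let $X=G/K$ be a Riemannian symmetric space of non-compact type, of dimension $d$ and rank $r$. Here $G$ is the identity component of the isometry group and $K$ is the stabilizer of a point $\bo$. Put $B_R=B(\bo,R)$. Let $\fp=T_\bo X$ and let $\fa\subset\fp$ be a maximal abelian subspace, identified with its dual by the metric. Fix positive roots $\Sigma^+$ with multiplicities $m_\alpha$, and let $\fa^+$ be the open positive chamber and $W$ the Weyl group. Let $n$ be the number of indivisible positive roots, and put
\[
\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad h=2|\rho|,\qquad H_0=\frac{\rho}{|\rho|}\in\fa^+ .
\]
The volume of $B_R$ is of order $R^{(r-1)/2}e^{hR}$. We have $n=1$ in rank one and $n\geq2$ otherwise.

Let $\cB$ be the Furstenberg boundary with its $K$-invariant probability measure $\dd b$. The Poisson kernel is $P(x,b)=e^{2\ip{\rho}{A(x,b)}}$, where $A(x,b)\in\fa$ is the composite distance of \cite[Chapter II]{HelGASS}. For $\HH^d$, always taken with curvature $-1$, we have $h=d-1$, and $P(x,b)=\big((1-|x|^2)/|x-b|^2\big)^{d-1}$ in the ball model.

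The space of \emph{nuclei} is $\cN=\cB\times(0,\infty)$, with the measure $\mu=\dd b\otimes\dd u$. For $p=(b,u)\in\cN$ put
\[
T_p(x)=\frac{u}{P(x,b)},\qquad x\in X .
\]
The sublevel sets of $T_p$ are horoballs. Let $\eta$ be a Poisson process on $\cN$ with intensity measure $\mu$. The ideal Poisson--Voronoi tessellation \cite{DCELU,FMW} consists of the cells
\begin{equation}\label{eq:cells}
\{x\in X: T_p(x)\leq T_{p'}(x)\text{ for all }p'\in\eta\},\qquad p\in\eta .
\end{equation}
For $\ell\in\{1,\dots,d\}$, its \emph{skeleton of codimension $\ell$} is the set of points lying in at least $\ell+1$ cells. In $\HH^d$ this is the union of the $(d-\ell)$-faces. We study
\[
S_{\ell,R}=\cH^{d-\ell}\big(\{x\in B_R: x\text{ lies in at least $\ell+1$ cells}\}\big).
\]
Thus $S_{1,R}$ is the total wall area in $B_R$, and $S_{d,R}$ is the number of vertices.

Let $U_0,\dots,U_d$ be independent and uniformly distributed on the orbit $\Ad(K)H_0\subset\fp$. Define
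\begin{equation}\label{eq:constants}
J_\ell=\EE\big|(U_1-U_0)\wedge\dots\wedge(U_\ell-U_0)\big|,\qquad
D_\ell=\frac{h^\ell J_\ell}{\ell+1},\qquad
\beta_\ell=D_\ell\,\frac{\Gamma(\ell+\frac12)}{\Gamma(\ell)} .
\end{equation}

\begin{theorem}\label{thm:var}
For $\ell\in\{1,\dots,d\}$ we have $D_\ell>0$ and $\EE S_{\ell,R}=D_\ell\vol(B_R)$. Moreover,
\[
\Var S_{\ell,R}\sim v_X\,\beta_\ell^2\,R^{2n+r-2}e^{hR}\qquad\text{as }R\to\infty,
\]
where $v_X\in(0,\infty)$ is given by \eqref{eq:vX}. In particular, $v_{\HH^d}=2\kappa_{d-1}^2/(d-1)$.
\end{theorem}

For $X=\HH^d$ the formula for the expectation is due to \cite{DT}.

\begin{example}
In $\HH^2$ we have $D_1=2/\pi$ and $D_2=1/\pi$. The variances of the total edge length and of the number of vertices in $B_R$ are therefore asymptotic to $\frac8\pi Re^R$ and $\frac9{2\pi}Re^R$, respectively. In ${\rm SL}_k(\RR)/{\rm SO}(k)$ the variances are of order $R^{k^2-3}e^{hR}$, while the volume of $B_R$ is of order $R^{(k-2)/2}e^{hR}$.
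\end{example}

The next theorem is our main result.

\begin{theorem}\label{thm:clt}
For every $X$, every $\ell\in\{1,\dots,d\}$ and all sufficiently large $R$,
\[
d_{\rm W}\big(\widetilde S_{\ell,R},\,N_{1/2}\big)\leq\frac{C}{\sqrt R}.
\]
\end{theorem}

The rank becomes visible in the limit when several radii are observed together. Put
\begin{equation}\label{eq:chi}
\chi(\tau)=\frac1{(\ii\tau)^n}\sum_{w\in W}\det(w)\,e^{\ii\tau\ip{wH_0}{H_0}},\qquad
Q(t,t')=\sqrt{tt'}\;\frac{\int_\RR\chi(t\tau)\chi(t'\tau)\,\dd\tau}{\int_\RR\chi(\tau)^2\,\dd\tau}.
\end{equation}
By Lemma \ref{lem:Theta} below, $\chi$ is real, square integrable and not identically zero.

\begin{theorem}\label{thm:joint}
Let $(Z_t)_{t>0}$ be a centred Gaussian process with covariance $\frac12Q(t,t')$. As $R\to\infty$, the finite-dimensional distributions of $(\widetilde S_{\ell,tR})_{1\leq\ell\leq d,\,t>0}$ converge to those of $(Z_t)_{1\leq\ell\leq d,\,t>0}$. Moreover, $\widetilde S_{\ell,R}-\widetilde S_{\ell',R}\to0$ in $L^2$ for all $\ell,\ell'$.
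\end{theorem}

\begin{remark}
In rank one, $\chi(\tau)=2\sin(\tau)/\tau$, and $\sqrt{2t}\,Z_t$ is a standard Brownian motion. In higher rank, $\tau\chi'(\tau)=O(|\tau|^{1-n})$ is square integrable, so that $Z$ is differentiable in mean square.
\end{remark}

\subsection{Tessellations of low intensity in hyperbolic space}\label{subsec:low}

Now let $X=\HH^d$. Write $S^{(\gamma)}_{\ell,R}$ for the $(d-\ell)$-volume in $B_R$ of the $(d-\ell)$-skeleton of the ordinary Poisson--Voronoi tessellation of intensity $\gamma$.

\begin{theorem}\label{thm:cross}
Let $\ell\in\{1,\dots,d\}$, and suppose that $\gamma=\gamma(R)\to0$ as $R\to\infty$. Then
\[
\Var S^{(\gamma)}_{\ell,R}\sim\frac{2\kappa_{d-1}^2}{d-1}\,\beta_\ell^2\,\min\Big\{R,\frac{\log(1/\gamma)}{d-1}\Big\}\,e^{(d-1)R}.
\]
If in addition $\frac{\log(1/\gamma)}{(d-1)R}\to\theta\in[0,\infty]$, then $\widetilde S^{(\gamma)}_{\ell,R}$ converges in distribution to $N_{v(\theta)}$, where
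\[
v(\theta)=\begin{cases}1&:\ 0\leq\theta\leq 1/2,\\ 1/(2\theta)&:\ 1/2\leq\theta\leq1,\\ 1/2&:\ 1\leq\theta\leq\infty.\end{cases}
\]
\end{theorem}

\begin{remark}
For finite $\theta$, the expected number of nuclei in $B_R$ is $\vol(B_R)^{1-\theta+o(1)}$. For every $\theta$ the tessellation converges locally to the ideal one \cite{DCELU}. The local limit therefore does not determine the limit law.
\end{remark}

\section{Background material on symmetric spaces}\label{sec:background}

\subsection{The Poisson kernel}

The following facts can be found in \cite[Chapter II]{HelGASS}. The kernel $P$ is real analytic, $P(\bo,b)=1$, and for $g\in G$,
\begin{equation}\label{eq:cocycle}
P(gx,gb)=P(x,b)P(g\bo,gb),\qquad \int_\cB F(gb)\,\dd b=\int_\cB F(b)P(g\bo,b)\,\dd b .
\end{equation}
In particular, $\int_\cB P(x,b)\,\dd b=1$. The function $-h^{-1}\log P(\cdot,b)$ is a Busemann function, so $\nabla\log P(x,b)=h\,\nu(x,b)$ with a unit vector $\nu(x,b)$. The field $\nu$ is $G$-equivariant, and the image of $\dd b$ under $\nu(\bo,\cdot)$ is the uniform distribution on $\Ad(K)H_0$. By \eqref{eq:cocycle}, the action $g(b,u)=(gb,uP(g\bo,gb))$ preserves $\mu$ and satisfies $T_{gp}(gx)=T_p(x)$.

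\begin{lemma}\label{lem:horoball}
If $r=1$, then $\vol\{x\in B_R:\log P(x,b)\geq v\}\leq Ce^{(hR-v)/2}$ for all $v\in\RR$, $b\in\cB$ and $R>0$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the unit speed geodesic with $\sigma(0)=\bo$ and $\sigma(+\infty)=b$. Take $x$ in the set in question, and let $\sigma(y)$ be the point of $\sigma$ nearest to $x$, at distance $z$. The curvature is bounded above by a negative constant, so $\dist(x,\sigma(y'))\geq z+|y-y'|-C$ for all $y'$. Taking $y'=0$ gives $y+z\leq R+C$. Letting $y'\to\infty$ gives $y-z\geq v/h-C$. Hence $z+|y-y_0|\leq(R-v/h)/2+C$ for $y_0=(R+v/h)/2$. So $x$ lies in a fixed ball of this radius, and a ball of radius $t$ has volume at most $Ce^{ht}$.
\end{proof}

\subsection{Spherical functions}

For $\lambda\in\fa$, the spherical function is $\varphi_\lambda(x)=\int_\cB e^{\ip{\ii\lambda+\rho}{A(x,b)}}\,\dd b$. It is $K$-invariant in $x$ and $W$-invariant in $\lambda$, and $|\varphi_\lambda|\leq\varphi_0$. We abbreviate $\exp(H)\bo$ to $e^H$. By \eqref{eq:cocycle}, the kernel
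\[
\Xi(x,y)=\int_\cB\sqrt{P(x,b)P(y,b)}\,\dd b
\]
is $G$-invariant, and $\Xi(\bo,\cdot)=\varphi_0$. We use four classical results.

\begin{enumerate}[(H1)]
\item \emph{Polar coordinates} \cite[Chapter I, \S5]{HelGGA}. There is $c_X>0$ such that, for $K$-invariant integrable $F$,
\[
\int_XF(x)\,\dd x=c_X\int_{\fa^+}F(e^H)\,e^{2\ip\rho H}\prod_{\alpha\in\Sigma^+}\big(1-e^{-2\ip\alpha H}\big)^{m_\alpha}\,\dd H .
\]
\item \emph{Harish-Chandra's estimate} (see \cite{Anker} and \cite[\S4.6]{GV}). For $H\in\fa^+$,
\[
e^{-\ip\rho H}\leq\varphi_0(e^H)\leq C(1+|H|)^ne^{-\ip\rho H}.
\]
\item \emph{Harish-Chandra's expansion} \cite[Chapter IV, \S5]{HelGGA}. For regular $\lambda\in\fa$ and $H\in\fa^+$,
\[
\varphi_\lambda(e^H)=e^{-\ip\rho H}\sum_{w\in W}\mathbf c(w\lambda)e^{\ii\ip{w\lambda}H}\sum_{\delta}\Gamma_\delta(w\lambda)e^{-\ip\delta H},
\]
where $\delta$ runs over the non-negative integer combinations of simple roots and $\Gamma_0=1$. By Gangolli's estimate \cite{Gangolli}, $|\Gamma_\delta(\lambda)|\leq C(1+|\delta|)^C$ uniformly in $\lambda\in\fa$.
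\item \emph{The $\mathbf c$-function.} Let $\varpi(\lambda)$ be the product of $\ip\alpha\lambda$ over the indivisible positive roots, so that $\varpi(w\lambda)=\det(w)\varpi(\lambda)$. By the Gindikin--Karpelevich formula \cite[Chapter IV, \S6]{HelGGA} and Stirling's formula, $\mathbf b(\lambda)=\varpi(\ii\lambda)\mathbf c(\lambda)$ extends continuously to $\fa$, with $\mathbf b(0)>0$ and $|\mathbf b(\lambda)|\leq C(1+|\lambda|)^n$.
\end{enumerate}

\subsection{Spherical functions integrated over a ball}

For $\xi\in\RR$ define
\begin{equation}\label{eq:Theta}
\Theta_R(\xi)=\int_{B_R}P(x,b)^{1/2+\ii\xi}\,\dd x=\int_{B_R}\varphi_{h\xi H_0}(x)\,\dd x .
\end{equation}
The first integral does not depend on $b$, since $B_R$ is $K$-invariant. Averaging it over $b$ gives the second. The longest element of $W$ maps $H_0$ to $-H_0$, so \emph{$\Theta_R$ is even}, and therefore also real. Put
\begin{equation}\label{eq:vX}
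a_R=R^{n+(r-1)/2}e^{hR/2},\qquad
c_*=\frac{2c_X\mathbf b(0)}{h\,\varpi(H_0)}\Big(\frac{4\pi}h\Big)^{(r-1)/2},\qquad
v_X=\frac{c_*^2}{2\pi h}\int_\RR\chi(\tau)^2\,\dd\tau .
\end{equation}

\begin{lemma}\label{lem:Theta}
For all large $R$ and all $\xi\in\RR$,
\begin{equation}\label{eq:Thetabound}
|\Theta_R(\xi)|\leq Ca_R\Big(\frac{1+|\xi|}{1+R|\xi|}\Big)^n .
\end{equation}
For fixed $\tau\neq0$ we have $a_R^{-1}\Theta_R(\tau/(hR))\to c_*\chi(\tau)$ as $R\to\infty$. The function $\chi$ is real and $0<v_X<\infty$.
\end{lemma}

\begin{proof}
Consider the cap $\mathcal C_R=\{H\in\fa:|H|\leq R,\ \ip H{H_0}\geq R-\sqrt R\}$. On it, $|H-RH_0|^2\leq2R^{3/2}$. Hence, for large $R$, we have $\ip\alpha H\geq cR$ for all $\alpha\in\Sigma^+$ and $H\in\mathcal C_R$. Slicing orthogonally to $H_0$ gives
\begin{equation}\label{eq:cap}
\int_{\mathcal C_R}e^{\ip\rho H}\,\dd H=\kappa_{r-1}\int_0^{\sqrt R}(2Ry-y^2)^{\frac{r-1}2}e^{h(R-y)/2}\,\dd y\sim\frac2h\Big(\frac{4\pi}h\Big)^{\frac{r-1}2}R^{-n}a_R .
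\end{equation}
Write the second integral in \eqref{eq:Theta} in polar coordinates. By (H2), the points outside $\mathcal C_R$ contribute $O(R^{n+r}e^{h(R-\sqrt R)/2})=o(R^{-n}a_R)$, and the cap contributes $O(a_R)$. Both bounds are uniform in $\xi$. On the cap, (H3) and (H4) give, uniformly in regular $\lambda$,
\begin{equation}\label{eq:oncap}
e^{\ip\rho H}\varphi_\lambda(e^H)=\frac1{\varpi(\ii\lambda)}\sum_{w\in W}\det(w)\,\mathbf b(w\lambda)\big(e^{\ii\ip{w\lambda}H}+O(e^{-cR})\big).
\end{equation}
For $\lambda=h\xi H_0$ this is $O\big((1+|\xi|)^n|\xi|^{-n}\big)$. With \eqref{eq:cap} we obtain
\[
|\Theta_R(\xi)|\leq Ca_R\min\Big\{1,\Big(\frac{1+|\xi|}{R|\xi|}\Big)^n\Big\},
\]
which implies \eqref{eq:Thetabound}.

Now take $\lambda=\tau H_0/R$. Then $R^{-n}$ times \eqref{eq:oncap} converges to $\mathbf b(0)\chi(\tau)/\varpi(H_0)$, uniformly on $\mathcal C_R$. The product in (H1) converges uniformly to $1$ there, so the asserted limit follows from \eqref{eq:cap}. Passing to the limit shows that $\chi$ is real and that $|\chi(\tau)|\leq C(1+|\tau|)^{-n}$. Finally, $\ip{wH_0}{H_0}=1$ holds only for the identity, so the exponential sum in \eqref{eq:chi} does not vanish identically.
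\end{proof}

For $X=\HH^d$ we have $\varpi(H_0)=1$, $c_X=2^{-h}\omega_d$ and $\mathbf c(\lambda)=2^{h-1}\Gamma(\frac d2)\Gamma(\ii\lambda)/\big(\sqrt\pi\,\Gamma(\frac h2+\ii\lambda)\big)$. Hence $c_*=\kappa_{d-1}$. Since $\int\chi^2=4\pi$, we get $v_{\HH^d}=2\kappa_{d-1}^2/(d-1)$.

\section{Proofs}\label{sec:proofs}

In Sections \ref{subsec:geom} and \ref{subsec:chaos} we treat two models at once.
\begin{enumerate}[(I)]
\item The ideal model $(\cN,\mu,T)$ of Section \ref{subsec:ideal}. Here we put $q(t)=t$.
\item The model of intensity $\gamma\in(0,1]$ in $X=\HH^d$. Let $V(y)=\omega_d\int_0^y\sinh^hs\,\dd s$ be the volume of a ball of radius $y$. We put $\cN=\HH^d$, $\mu=\gamma\vol$ and $T_p(x)=\gamma V(\dist(x,p))$, and define $q$ by $q(\gamma V(y))=\gamma V'(y)/h$.
\end{enumerate}
In both cases $\eta$ is a Poisson process with intensity measure $\mu$ and the cells are given by \eqref{eq:cells}. Constants never depend on $\gamma$. In model (II) we have $q(t)\leq C(1+t)$, and $q(t)\to t$ as $\gamma\to0$.

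\subsection{Geometric estimates}\label{subsec:geom}

Write $E(p_0,\dots,p_\ell)=\{x\in X:T_{p_0}(x)=\dots=T_{p_\ell}(x)\}$.

\begin{lemma}\label{lem:geom}
The following statements hold in both models.
\begin{enumerate}[(a)]
\item For each $x$, the image of $\mu$ under $p\mapsto T_p(x)$ is the Lebesgue measure on $(0,\infty)$.
\item There is $C_0\geq1$ such that $T_p(y)+1\leq C_0(T_p(x)+1)$ whenever $\dist(x,y)\leq1$.
\item $\mu\{p:T_p(x)\leq t,\ T_p(y)\leq t\}\leq Ct\,\Xi(x,y)$ for all $x,y\in X$ and $t>0$.
\item Let $1\leq\ell\leq d+1$. For $\mu^{\ell+1}$-almost every tuple, $E=E(p_0,\dots,p_\ell)$ is empty or a smooth submanifold of codimension $\ell$. In particular, it is empty if $\ell=d+1$. If $\ell\leq d$, then for almost every tuple $\cH^{d-\ell}(E\cap B(x,1))\leq C$ for all $x$.
\item For $1\leq\ell\leq d$, $p_0\in\cN$ and measurable $F\geq0$,
\[
\int_{\cN^\ell}\int_{E(p_0,\dots,p_\ell)}F\,\dd\cH^{d-\ell}\,\mu^\ell(\dd(p_1,\dots,p_\ell))=h^\ell J_\ell\int_XF(x)\,q(T_{p_0}(x))^\ell\,\dd x .
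\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof in model (I)]
Part (a) follows from $\int P(x,b)\,\dd b=1$, and (b) from $|\nabla\log P|=h$. The measure in (c) equals $t\int_\cB\min\{P(x,b),P(y,b)\}\,\dd b$, which is at most $t\,\Xi(x,y)$.

For (d), write $p_i=(b_i,u_i)$. Then $E$ is the level set of the map
\[
x\mapsto\big(\log P(x,b_i)-\log P(x,b_0)\big)_{i=1}^\ell
\]
at the value $v=(\log(u_i/u_0))_{i=1}^\ell$. By Sard's theorem, $v$ is a regular value for almost every tuple. This property is $G$-invariant, so it suffices to prove the volume bound for such tuples and $x=\bo$. If $E$ meets $B_1$, then $v\in[-2h,2h]^\ell$. Use normal coordinates, in which $B_1$ is the Euclidean unit ball. Consider all $(b_0,\dots,b_\ell,v,L,x)$ such that $v\in[-2h,2h]^\ell$, $L$ is an affine $\ell$-plane, and $x\in L\cap B_1$ belongs to the above level set. They form a compact semianalytic set. By Gabrielov's theorem \cite[Theorem 3.14]{BM}, the fibres of an analytic map on such a set have a bounded number of connected components. Apply this to the projection that forgets $x$. Almost every $L$ is transversal to $E$, and then $L\cap E\cap B_1$ is discrete, so it has at most $C$ points. The Cauchy--Crofton formula now bounds $\cH^{d-\ell}(E\cap B_1)$.

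For (e), fix $b_1,\dots,b_\ell$. Then $E$ is the level set of $x\mapsto(T_{p_0}(x)P(x,b_i))_{i=1}^\ell$ at $(u_1,\dots,u_\ell)$. The Jacobian of this map is
\[
h^\ell\,T_{p_0}(x)^\ell\prod_{i=1}^\ell P(x,b_i)\;\Big|\bigwedge_{i=1}^\ell\big(\nu(x,b_i)-\nu(x,b_0)\big)\Big| .
\]
By the coarea formula, the integral over $u_1,\dots,u_\ell$ equals the integral over $X$ of $F$ times this Jacobian. Now integrate over $b_1,\dots,b_\ell$ for fixed $x=g\bo$. By \eqref{eq:cocycle}, $P(x,b)\,\dd b$ is the image of $\dd b$ under $g$. Equivariance of $\nu$ thus turns the integral of the wedge product into the expectation in \eqref{eq:constants}, conditioned on a value of $U_0$. This conditional expectation is $J_\ell$, because $K$ acts transitively on the orbit by orthogonal maps.
\end{proof}

\begin{proof}[Proof in model (II)]
Part (a) is immediate, and (b) follows from $V(y+1)\leq C(V(y)+1)$ and $\gamma\leq1$.

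For (c), let $z$ be the midpoint of $x$ and $y$, and put $k=\cosh(\dist(x,y)/2)$. Then
\[
\cosh\dist(x,p)+\cosh\dist(y,p)=2k\cosh\dist(z,p).
\]
Hence $B(x,s)\cap B(y,s)$ is empty or lies in $B(z,s')$, where $\cosh s'=k^{-1}\cosh s$. We have
\[
V(s')=\omega_d\int_1^{\cosh s'}(w^2-1)^{\frac{d-2}2}\,\dd w=\omega_dk^{-h}\int_k^{\cosh s}(w^2-k^2)^{\frac{d-2}2}\,\dd w\leq k^{-h}V(s),
\]
and $k^{-h}\leq2^h\,\Xi(x,y)$ by (H2). Choosing $s$ with $\gamma V(s)=t$ proves (c).

In the hyperboloid model, $E$ is cut out by the Lorentz-orthogonal complement of the vectors $p_i-p_0$. These are linearly independent for almost every tuple. So $E$ is empty or totally geodesic of codimension $\ell$, and (d) follows.

Part (e) is the Blaschke--Petkantschin formula of \cite{DT} with one point held fixed, and the same proof applies. Put $\Psi_i=\dist(x,p_i)-\dist(x,p_0)$ for $1\leq i\leq\ell$. Apply the coarea formula to the two projections of the manifold $\{(x,p_1,\dots,p_\ell):x\neq p_0,\ \Psi=0\}$. The left-hand side of (e) becomes
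\[
\gamma^\ell\int_XF(x)\int_{\{\Psi(x,\cdot)=0\}}\frac{J_x\Psi}{J_p\Psi}\,\dd\cH^{\ell(d-1)}\,\dd x ,
\]
where $J_x$ and $J_p$ are the Jacobians with respect to $x$ and $(p_1,\dots,p_\ell)$. Here $J_p\Psi=1$ and $J_x\Psi=|\bigwedge_i(\nu_i-\nu_0)|$, with $\nu_i$ the unit vector at $x$ pointing to $p_i$. The inner domain is a product of $\ell$ spheres around $x$, each of area $V'(\dist(x,p_0))$. The inner integral is therefore $J_\ell V'(\dist(x,p_0))^\ell$.
\end{proof}

\subsection{Reduction to the first chaos}\label{subsec:chaos}

Fix $\ell\in\{1,\dots,d\}$. For a configuration $\omega$ of nuclei put $T_\omega(x)=\min_{p\in\omega}T_p(x)$. For a bounded Borel set $A\subset X$ define
\begin{equation}\label{eq:Phi}
\Phi(A;\omega)=\frac1{(\ell+1)!}\sum_{(p_0,\dots,p_\ell)\in\omega_{\neq}^{\ell+1}}\cH^{d-\ell}\big(\{x\in A\cap E(p_0,\dots,p_\ell):T_{p_0}(x)=T_\omega(x)\}\big).
\end{equation}
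By the Mecke equation, almost surely all tuples from $\eta$ satisfy Lemma \ref{lem:geom}(d). The same is true for $\eta+\delta_p+\delta_{p'}$, for almost all $p,p'$. In particular, the points lying in $\ell+2$ cells form an $\cH^{d-\ell}$-null set. So $S:=\Phi(B_R;\eta)$ is almost surely the skeleton volume that we study.

Let $\Delta_pF=F(\eta+\delta_p)-F(\eta)$, and let $\Delta^j$ denote the $j$-fold iterate. We recall the chaos expansion \cite[Chapter 18]{LP}. If $F\in L^2$, then $F-\EE F$ is the orthogonal sum of the multiple integrals $I_j(\EE\Delta^jF)/j!$ over $j\geq1$, and
\begin{equation}\label{eq:fock}
\EE F^2=\sum_{j\geq0}\frac1{j!}\|\EE\Delta^jF\|^2_{L^2(\mu^j)} .
\end{equation}
Here $I_1(f)=\int f\,\dd(\eta-\mu)$. Define
\begin{equation}\label{eq:psi}
\psi(t)=\frac{D_\ell}{\ell!}\Big((\ell+1)q(t)^\ell e^{-t}-\int_t^\infty q(y)^\ell e^{-y}\,\dd y\Big),\qquad
f(p)=\int_{B_R}\psi(T_p(x))\,\dd x ,
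\end{equation}
and note that $|\psi(t)|\leq Ce^{-t/2}$.

\begin{proposition}\label{prop:chaos}
In both models, $\EE S=\frac{D_\ell}{\ell!}\vol(B_R)\int_0^\infty q(t)^\ell e^{-t}\,\dd t$. For $R\geq1$ we have $S\in L^2$ and
\[
S-\EE S=I_1(f)+\mathcal E,\qquad\EE\mathcal E^2\leq CR^{(r-1)/2}e^{hR},
\]
where $\mathcal E$ is centred and orthogonal to $I_1(f)$.
\end{proposition}

\begin{proof}
\emph{Step 1: local bounds.} Let $A\subset B(x,1)$ and $t_*=C_0^2(T_\eta(x)+1)$. Suppose that $\omega\supset\eta$ and that $p\in\omega$ attains $T_\omega(y)$ at some $y\in A$. Using Lemma \ref{lem:geom}(b) twice,
\[
T_p(x)\leq C_0(T_\eta(y)+1)\leq t_* .
\]
So nuclei with $T_p(x)>t_*$ do not affect $\Phi(A;\omega)$. Let $Y$ be the number of $p\in\eta$ with $T_p(x)\leq t_*$. By Lemma \ref{lem:geom}(a), $T_\eta(x)$ is a standard exponential variable. Given its value, $Y-1$ is Poisson distributed with mean at most $t_*$. Hence every moment of $Y$ is bounded by a constant. By Lemma \ref{lem:geom}(d), $\Phi(A;\eta)\leq CY^{\ell+1}$, which shows that $S\in L^2$. Likewise,
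\[
|\Delta^2_{p,p'}\Phi(A;\eta)|\leq C(Y+2)^{\ell+1}\,\mathbf 1\{T_p(x)\leq t_*,\ T_{p'}(x)\leq t_*\}.
\]
The Cauchy--Schwarz inequality and the exponential tail of $t_*$ give, for almost all $p,p'$,
\begin{equation}\label{eq:local}
\big(\EE|\Delta^2_{p,p'}\Phi(A;\eta)|^2\big)^{1/2}\leq Ce^{-cT_p(x)-cT_{p'}(x)} .
\end{equation}

\emph{Step 2: the mean and the first-order kernel.} We apply the multivariate Mecke equation to \eqref{eq:Phi}. Adding nuclei that all have the value $t$ at $x$ does not alter the event that the minimum at $x$ is at least $t$, and this event has probability $e^{-t}$. The formula for $\EE S$ thus follows from Lemma \ref{lem:geom}(e) and (a).

When a nucleus $p$ is added, new terms appear in \eqref{eq:Phi}, namely those whose tuple contains $p$. By the same argument, their expected total is
\[
\frac{h^\ell J_\ell}{\ell!}\int_{B_R}q(T_p(x))^\ell e^{-T_p(x)}\,\dd x .
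\]
The old terms lose the points $x$ with $T_p(x)<T_{p_0}(x)$. The expected loss is
\[
\frac{h^\ell J_\ell}{(\ell+1)!}\int_{B_R}\int_{T_p(x)}^\infty q(y)^\ell e^{-y}\,\dd y\,\dd x .
\]
The difference is $\EE\Delta_pS=f(p)$.

\emph{Step 3: the higher chaoses.} Applying \eqref{eq:fock} to $\Delta^2_{p,p'}S$ and integrating gives
\[
\EE\mathcal E^2=\sum_{j\geq2}\frac{\|\EE\Delta^jS\|^2}{j!}\leq\sum_{j\geq2}\frac{\|\EE\Delta^jS\|^2}{(j-2)!}=\iint\EE|\Delta^2_{p,p'}S|^2\,\mu(\dd p)\,\mu(\dd p').
\]
Let $(x_i)$ be a maximal $1$-separated subset of $B_R$, and partition $B_R$ into Borel sets $A_i\subset B(x_i,1)$. By \eqref{eq:local} and Lemma \ref{lem:geom}(c),
\[
\EE\mathcal E^2\leq C\sum_{i,j}\Big(\int e^{-cT_p(x_i)-cT_p(x_j)}\,\mu(\dd p)\Big)^2\leq C\sum_{i,j}\Xi(x_i,x_j)^2\leq C\int_{B_{R+1}}\int_{B_{R+1}}\Xi(x,y)^2\,\dd x\,\dd y .
\]
The last step uses that the balls $B(x_i,\frac12)$ have disjoint interiors and that $\log\Xi$ is Lipschitz in each variable.

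We finish with Herz's argument \cite{Herz}. Fix $b\in\cB$ and let $x=g\bo$. By invariance, \eqref{eq:cocycle} and averaging over $K$,
\[
\int_X\Xi(x,y)^2P(y,b)^{1/2}\,\dd y=P(x,b)^{1/2}\int_X\varphi_0(y)^2P(y,g^{-1}b)^{1/2}\,\dd y=P(x,b)^{1/2}\int_X\varphi_0(y)^3\,\dd y .
\]
The last integral is finite by (H1) and (H2), since $\ip\rho H\geq c|H|$ on $\fa^+$. By Schur's test, the symmetric kernel $\Xi^2$ defines a bounded operator on $L^2(X)$. Hence $\EE\mathcal E^2\leq C\vol(B_{R+1})\leq CR^{(r-1)/2}e^{hR}$.
\end{proof}

In both models $f$ is $K$-invariant, so it depends on $p$ only through $u=T_p(\bo)$. We define $g=g_{\ell,R}:\RR\to\RR$ by
\begin{equation}\label{eq:g}
f(p)=u^{-1/2}g(\log u).
\end{equation}
By Lemma \ref{lem:geom}(a), the values $T_p(\bo)$, $p\in\eta$, form a unit rate Poisson process $\zeta$ on $(0,\infty)$. Therefore
\[
I_1(f)=I[g]:=\int_0^\infty u^{-1/2}g(\log u)\,(\zeta(\dd u)-\dd u),\qquad\Var I[g]=\|g\|_2^2 .
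\]
The next lemma is the splitting argument of \cite{KRT,KRT2}, stated for a general function $g$.

\begin{lemma}\label{lem:split}
Let $g\in L^2(\RR)$ be bounded and put $v_+=\int_0^\infty g(s)^2\,\dd s$. Then $d_{\rm W}(I[g],N_{v_+})\leq5\|g\|_\infty$.
\end{lemma}

\begin{proof}
Write $I[g]=I_-+I_+$, where the two terms are the integrals over $(0,1)$ and $[1,\infty)$. Then
\[
\EE|I_-|\leq2\|g\|_\infty\int_0^1u^{-1/2}\,\dd u=4\|g\|_\infty .
\]
A first-order Poisson integral whose kernel $k$ has $L^2$-norm one is within Wasserstein distance $\int|k|^3$ of $N_1$, see \cite[Section 3]{PSTU}. The kernel of $I_+$ has squared norm $v_+$ and is bounded by $\|g\|_\infty$. Rescaling gives $d_{\rm W}(I_+,N_{v_+})\leq\|g\|_\infty$.
\end{proof}

\subsection{The first-order kernel of the ideal tessellation}

We now work in model (I), and write $\check g(s)=g(-s)$.

\begin{proposition}\label{prop:g}
For $\ell,\ell'\in\{1,\dots,d\}$ and $t,t'>0$, as $R\to\infty$,
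\begin{equation}\label{eq:inner}
\frac{R\sqrt{tt'}}{a_{tR}\,a_{t'R}}\int_\RR g_{\ell,tR}(s)\,g_{\ell',t'R}(s)\,\dd s\longrightarrow v_X\beta_\ell\beta_{\ell'}Q(t,t').
\end{equation}
Moreover, for large $R$,
\begin{equation}\label{eq:gbounds}
\|g_{\ell,R}-\check g_{\ell,R}\|_2\leq C\frac{a_R}R\qquad\text{and}\qquad\|g_{\ell,R}\|_\infty\leq C\frac{a_R}R .
\end{equation}
\end{proposition}

\begin{proof}
Put $\psi_*(v)=e^{v/2}\psi(e^v)$, so that $|\psi_*(v)|\leq Ce^{-|v|/2}$. By \eqref{eq:psi} and \eqref{eq:g},
\begin{equation}\label{eq:gconv}
g_{\ell,R}(s)=\int_{B_R}P(x,b)^{1/2}\,\psi_*\big(s-\log P(x,b)\big)\,\dd x .
\end{equation}
Since $q(t)=t$, we have for $\operatorname{Re}z>0$
\begin{equation}\label{eq:mellin}
\int_0^\infty\psi(y)y^{z-1}\,\dd y=\frac{D_\ell}{\ell!}\Big((\ell+1)\Gamma(\ell+z)-\frac{\Gamma(\ell+z+1)}z\Big)=D_\ell\,\frac{\Gamma(\ell+z)}{\Gamma(\ell)}\,\frac{z-1}z .
\end{equation}
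Let $M_\ell(\xi)$ be the value of \eqref{eq:mellin} at $z=\frac12+\ii\xi$. The function $M_\ell$ is smooth, decays exponentially, and satisfies $M_\ell(0)=-\beta_\ell$. By \eqref{eq:gconv} and \eqref{eq:Theta},
\begin{equation}\label{eq:fourier}
\int_\RR e^{\ii\xi s}g_{\ell,R}(s)\,\dd s=M_\ell(\xi)\,\Theta_R(\xi).
\end{equation}
By Plancherel's identity and the substitution $\xi=\tau/(hR)$, the integral in \eqref{eq:inner} equals
\[
\frac1{2\pi hR}\int_\RR\big(M_\ell\overline{M_{\ell'}}\,\Theta_{tR}\Theta_{t'R}\big)\Big(\frac\tau{hR}\Big)\,\dd\tau .
\]
Divide the integrand by $a_{tR}a_{t'R}$. By Lemma \ref{lem:Theta}, it then converges to $\beta_\ell\beta_{\ell'}c_*^2\chi(t\tau)\chi(t'\tau)$. By \eqref{eq:Thetabound} and the decay of $M_\ell$, it is bounded by a multiple of $(1+|\tau|)^{-2n}$. Dominated convergence proves \eqref{eq:inner}.

Since $\Theta_R$ is even, the Fourier transform of $g_{\ell,R}-\check g_{\ell,R}$ is $(M_\ell(\xi)-M_\ell(-\xi))\Theta_R(\xi)$. We have $|M_\ell(\xi)-M_\ell(-\xi)|\leq C|\xi|(1+|\xi|)^{-n-1}$. By \eqref{eq:Thetabound}, the transform is therefore bounded by $Ca_RR^{-1}(1+|\xi|)^{-1}$. This gives the first bound in \eqref{eq:gbounds}.

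If $n\geq2$, Fourier inversion gives
\[
\|g_{\ell,R}\|_\infty\leq Ca_R\int_\RR(1+R|\xi|)^{-n}\,\dd\xi\leq Ca_R/R .
\]
If $n=1$, then $r=1$ and $a_R/R=e^{hR/2}$. By Lemma \ref{lem:horoball}, the integral of $P^{1/2}$ over $B_R\cap\{j\leq\log P<j+1\}$ is at most $Ce^{hR/2}$ for every integer $j$. So \eqref{eq:gconv} gives $|g_{\ell,R}(s)|\leq Ce^{hR/2}\sum_je^{-|s-j|/2}\leq Ce^{hR/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}

We first show that $J_\ell>0$. The linear span of the differences of points of $\Ad(K)H_0$ is $K$-invariant. For each root $\alpha$ it contains $s_\alpha H_0-H_0$, where $s_\alpha\in W$ is the reflection in $\alpha$. This vector is a non-zero multiple of $\alpha$, because $H_0$ is regular. The roots span $\fa$, and $\Ad(K)\fa=\fp$, so the span is all of $\fp$. Thus the orbit contains $d+1$ affinely independent points. The wedge product in \eqref{eq:constants} is continuous and the uniform distribution has full support, so $J_\ell>0$.

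The expectation is given by Proposition \ref{prop:chaos}. The same proposition yields
\begin{equation}\label{eq:varsplit}
\Var S_{\ell,R}=\|g_{\ell,R}\|_2^2+\EE\mathcal E^2,\qquad\EE\mathcal E^2\leq Ca_R^2R^{-2n}\leq Ca_R^2R^{-2}.
\end{equation}
By \eqref{eq:inner}, $\|g_{\ell,R}\|_2^2\sim v_X\beta_\ell^2a_R^2/R$, and $a_R^2/R=R^{2n+r-2}e^{hR}$. The value of $v_{\HH^d}$ was computed at the end of Section \ref{sec:background}.\qed

\subsection{Proof of Theorems \ref{thm:clt} and \ref{thm:joint}}

Put $G_{\ell,R}=g_{\ell,R}/\sqrt{\Var S_{\ell,R}}$. By Theorem \ref{thm:var}, \eqref{eq:varsplit} and \eqref{eq:gbounds}, the four quantities
\begin{equation}\label{eq:four}
\big\|\widetilde S_{\ell,R}-I[G_{\ell,R}]\big\|_{L^2(\PP)},\qquad\big|\,\|G_{\ell,R}\|_2^2-1\big|,\qquad\|G_{\ell,R}-\check G_{\ell,R}\|_2,\qquad\|G_{\ell,R}\|_\infty
\end{equation}
are all $O(R^{-1/2})$. For any $g\in L^2(\RR)$,
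\begin{equation}\label{eq:half}
\Big|\int_0^\infty g^2-\frac12\|g\|_2^2\Big|=\frac12\Big|\int_0^\infty(g-\check g)(g+\check g)\Big|\leq\|g-\check g\|_2\,\|g\|_2 .
\end{equation}
Hence $v_+=\int_0^\infty G_{\ell,R}^2=\frac12+O(R^{-1/2})$. By Lemma \ref{lem:split},
\[
d_{\rm W}(\widetilde S_{\ell,R},N_{1/2})\leq\big\|\widetilde S_{\ell,R}-I[G_{\ell,R}]\big\|_{L^2(\PP)}+5\|G_{\ell,R}\|_\infty+\big|\sqrt{v_+}-\sqrt{1/2}\big|\leq CR^{-1/2}.
\]
This proves Theorem \ref{thm:clt}.

For Theorem \ref{thm:joint}, consider a finite linear combination $\sum_ic_i\widetilde S_{\ell_i,t_iR}$, and put $g=\sum_ic_iG_{\ell_i,t_iR}$. By \eqref{eq:four}, the combination differs from $I[g]$ by $o(1)$ in $L^2$, and both $\|g\|_\infty$ and $\|g-\check g\|_2$ tend to zero. By \eqref{eq:inner} and Theorem \ref{thm:var},
\[
\|g\|_2^2\longrightarrow\sum_{i,j}c_ic_jQ(t_i,t_j).
\]
Lemma \ref{lem:split} and \eqref{eq:half} show that the combination converges to a centred Gaussian law with half this variance. The Cram\'er--Wold device gives the first assertion. For $g=G_{\ell,R}-G_{\ell',R}$ the displayed limit is zero, which gives the second.\qed

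\subsection{Proof of Theorem \ref{thm:cross}}

We work in model (II), so $h=d-1$ and $r=1$. Put
\[
\Lambda=\log(1/\gamma),\qquad m=\min\{hR,\Lambda\},\qquad s_+=hR,\qquad s_-=hR-2m,\qquad G=e^{-hR/2}g,
\]
with $g$ as in \eqref{eq:g}. Then $m\to\infty$. The proof rests on the following description of $G$.

\begin{lemma}\label{lem:plateau}
For all $s\in\RR$ we have $|G(s)|\leq C\exp\big(-\frac12\dist(s,[s_-,s_+])\big)$. If $s=s(R)$ satisfies $s-s_-\to\infty$ and $s_+-s\to\infty$, then $G(s)\to-\kappa_{d-1}\beta_\ell/h$.
\end{lemma}

\begin{proof}
Let $p$ have distance $z$ from $\bo$, where $u=e^s=\gamma V(z)$. For $t>0$ define $y$ by $t=\gamma V(y)$. Let $A(t)$ be the proportion of the sphere of radius $y$ around $p$ that lies in $B_R$. Polar coordinates around $p$ give
\begin{equation}\label{eq:Gint}
G(s)=\gamma^{-1}e^{-hR/2}\sqrt u\int_0^\infty\psi(t)A(t)\,\dd t .
\end{equation}
Consider a point of this sphere whose direction from $p$ makes an angle $\vartheta$ with the direction of $\bo$. By the law of cosines, it lies in $B_R$ if and only if
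\[
\sin^2\frac\vartheta2\leq w:=\frac{\cosh R-\cosh(y-z)}{2\sinh y\sinh z}.
\]
Hence $A(t)\leq C\max\{w,0\}^{h/2}$, and $A(t)\sim(\kappa_{d-1}/\omega_d)(4w)^{h/2}$ as $w\downarrow0$. Also $V(y)\leq(\omega_d/h)\sinh^hy$, with asymptotic equality as $y\to\infty$. It follows that
\begin{equation}\label{eq:Abound}
A(t)\leq C\,\frac{\gamma e^{hR/2}}{\sqrt{tu}}\quad\text{always},\qquad\text{and}\qquad A(t)\sim\frac{\kappa_{d-1}}h\,\frac{\gamma e^{hR/2}}{\sqrt{tu}}
\end{equation}
provided that $y$, $z$, $R-|y-z|$ and $y+z-R$ all tend to infinity.

The first bound in \eqref{eq:Abound} and $|\psi(t)|\leq Ce^{-t/2}$ give $|G|\leq C$. By \eqref{eq:psi}, we have $|f|\leq CV(R)$ and $|f|\leq C/\gamma$. So $|f|\leq Ce^m$, which means that $|G(s)|\leq Ce^{(s-s_-)/2}$. Next, $A(t)=0$ unless $z\leq y+R$. In that case $u\leq\gamma V(y+R)\leq Ce^{hR}(t+1)$. We may therefore insert the factor $\big(Ce^{s_+-s}(t+1)\big)^{1/2}\geq1$ when bounding \eqref{eq:Gint}. This gives $|G(s)|\leq Ce^{-(s-s_+)/2}$, and the first assertion is proved.

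For the second, fix $t>0$. Note that $s_-\geq\max\{-\Lambda,-hR,hR-2\Lambda\}$. Thus $\Lambda+s\to\infty$, and
\[
hy=\Lambda+O(1),\qquad hz=\Lambda+s+O(1).
\]
Moreover, $h(R-|y-z|)=hR-|s|+O(1)\to\infty$ and $h(y+z-R)\geq s-s_-+O(1)\to\infty$. So the asymptotic relation in \eqref{eq:Abound} applies. As $\gamma\to0$, the function $\psi$ converges pointwise to that of model (I). By dominated convergence, \eqref{eq:Gint} tends to $\kappa_{d-1}/h$ times the value of \eqref{eq:mellin} at $z=\frac12$. That value is $-\beta_\ell$.
\end{proof}

The interval $[s_-,s_+]$ has length $2m$, and its intersection with $(0,\infty)$ has length $\min\{hR,2\Lambda\}$. With $k=\kappa_{d-1}\beta_\ell/h$, Lemma \ref{lem:plateau} therefore gives
\[
\|G\|_\infty\leq C,\qquad\|G\|_2^2=2k^2m+o(m),\qquad\int_0^\infty G^2=k^2\min\{hR,2\Lambda\}+o(m).
\]
By Proposition \ref{prop:chaos}, the higher chaoses contribute only $O(e^{hR})$ to the variance. Hence $\Var S^{(\gamma)}_{\ell,R}\sim2k^2m\,e^{hR}$, as claimed. The same proposition and Lemma \ref{lem:split} show that $d_{\rm W}(\widetilde S^{(\gamma)}_{\ell,R},N_{v_R})\to0$, where
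\[
v_R=\frac{\min\{hR,2\Lambda\}}{2\min\{hR,\Lambda\}} .
\]
If $\Lambda/(hR)\to\theta$, then $v_R\to v(\theta)$. This completes the proof.\qed

\section{Comparison with Poisson horospheres}\label{sec:comparison}

This section is informal and is not used in the proofs. In the ideal tessellation of $\HH^d$, a nucleus $p=(b,u)$ with $e^{-hR}\ll u\ll e^{hR}$ changes the skeleton volume in $B_R$ on average by about $-(\kappa_{d-1}/h)\beta_\ell\,e^{hR/2}u^{-1/2}$. This is a fixed negative multiple of the area of the horosphere $\{T_p=1\}$ in $B_R$. To first order, the skeleton thus fluctuates like the horosphere process of \cite{KRT}, with the opposite sign. That the multiple is non-zero is not obvious. Multiplying all values $u$ by a constant leaves the tessellation unchanged, and accordingly \eqref{eq:mellin} vanishes at $z=1$. In a ball, however, the part of a horoball that is seen grows only like the square root of its level. The relevant value is therefore the one at $z=\frac12$.

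The variance is spread evenly over $\log u\in[-hR,hR]$. Only $O(1)$ nuclei have $u<1$, so the left half of this interval is almost never visible in a sample. In higher rank the variance is no longer spread evenly. Its distribution is still asymptotically symmetric, because $-\rho$ is conjugate to $\rho$ under the Weyl group, and so the visible fraction is again $1/2$.

At positive intensity $\gamma$, a single nucleus can influence a volume of order at most $1/\gamma$. This cuts the interval at $hR-2\log(1/\gamma)$. The cut removes all of the invisible half when $\theta\leq\frac12$, a part of it when $\frac12<\theta<1$, and none of it when $\theta\geq1$. These are the three regimes of Theorem \ref{thm:cross}.

\end{document}
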